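\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,slashed}
\usepackage[top=2.5cm, bottom=2.75cm, left=2.5cm, right=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\nt}{{\tilde n}}
\newcommand{\ns}{\slashed{n}}
\newcommand{\nts}{\slashed{\tilde n}}
\newcommand{\ds}{\slashed{\partial}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{35mm}
{\Large\bf SIM(2) and Supergravity}
\vskip 20mm
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
We extend the supersymmetric SIM(2) mass terms of Lindstr\"om and Ro\v{c}ek from $N=1$ gauge multiplets to extended supersymmetry and to supergravity, including the $N=8$ and eleven dimensional theories. The construction is classical and holds to all orders in the fields. It preserves the gauge invariances and half of the rigid supersymmetry, and adds no propagating states. For $N=1$ supergravity we find the mass term in closed form; its bosonic part is a nonlinear completion of very special linear gravity.
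\end{quotation}
\vfill
\flushleft{}
\end{titlepage}

\section{Introduction}

Cohen and Glashow observed that a theory invariant only under the SIM(2) subgroup of the Lorentz group admits nonlocal mass terms that require no new states \cite{cg1,cg}. Cohen and Freedman found the supersymmetric form of these terms for chiral multiplets \cite{cf}. Lindstr\"om and Ro\v{c}ek wrote them in superspace, and found a gauge invariant mass term for the $N=1$ gauge multiplet \cite{lr}. Their formalism was developed in \cite{puv,v}, and the gauge boson mass was studied further in \cite{gauge}.

More recently, Alfaro and Santoni gave a SIM(2) mass to the linearized graviton \cite{as}, and a similar term has been written for a spin-$\frac32$ field in flat space \cite{rs}. Work on the graviton mass has remained at the linearized level \cite{ass}; we know of no nonlinear or supersymmetric completion. Gauging SIM(2) leads elsewhere, to general relativity on spacetimes with a recurrent null vector \cite{mh}.

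Here we show that interactions do not obstruct a supersymmetric SIM mass. Consider a two-derivative gauge theory or supergravity in $D\ge4$ dimensions, expanded about a supersymmetric Minkowski vacuum; the precise assumptions are in section 2. We prove that {\it every mass term of the free theory that is invariant under SIM$(D-2)$ and the supersymmetries with $\ns\e=0$ extends to all orders in the fields}. The extension keeps these symmetries and the gauge invariances, and propagates only the states of the undeformed theory. In particular, the 256 states of eleven dimensional supergravity can be given a common mass while sixteen supercharges survive. For $N=4$ Yang--Mills theory and $N=1$ supergravity we give the component actions in closed form. As in the earlier work, $n\cdot\pa$ is taken to be invertible. We do not study loop corrections.

SIM-superspace is closely related to light-cone superspace \cite{lc}, in which the surviving supersymmetries act linearly. Light-cone superspace actions for maximal supergravity have been built vertex by vertex, through quartic order \cite{lcsg}. Our main step is to derive linearly transforming superfields from the covariant theory to all orders. This needs neither auxiliary fields nor the explicit form of the vertices.

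\section{Light-cone notation}

The group SIM$(D-2)$ is the stabilizer of the direction of a null vector $n$. It is generated by a boost, the transverse rotations $SO(D-2)$, and $D-2$ null rotations. We use coordinates with
\be
ds^2=2\,du\,dv+dx^idx^i~,\qquad n\cdot\pa=\pa_v~,\qquad \nt\cdot\pa=\pa_u~,
\ee
and split spinors into $\chi_+=\frac12\nts\ns\chi$ and $\chi_-=\frac12\ns\nts\chi$. Spinors are Majorana or symplectic Majorana, with $\bar\chi\g^\mu\lambda=-\bar\lambda\g^\mu\chi$. The SIM-supersymmetries are those whose parameter is constant and obeys $\ns\e=0$.

We work with formal power series in the fields. In momentum space their coefficients are polynomial in $p_u,p_i$ and rational in $p_v$, and all our identities are identities between such coefficients.

The fields $\Phi$ may include a vielbein $e_{\mu a}=\eta_{\mu a}+f_{\mu a}$, $p$-forms $A$ with $p\ge0$, gravitini $\psi_\mu$, and spinors $\chi$. Auxiliary fields are eliminated, and the gravitational coupling is an overall factor that we set to one. We assume the following about the undeformed action $S$.
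\begin{enumerate}
\item[(i)] The action and the transformation laws are local and Lorentz covariant. The vacuum $\Phi=0$ is a solution, and is invariant under the rigid supersymmetries that we consider.
\item[(ii)] Assign dimension $0$ to bosons, $\frac12$ to fermions, $-\frac12$ to $\e$, and $1$ to $\pa_\mu$ and to a parameter $g$ that multiplies all gauge couplings, Yukawa couplings and ordinary masses. Then the Lagrangian has dimension two, the transformation laws are homogeneous, and both are polynomial in $g$.
\item[(iii)] At $g=0$ the quadratic action is a sum of the standard massless kinetic terms, with the standard gauge invariances. On its solutions, two supersymmetries close on a translation up to a gauge transformation.
\item[(iv)] The bosonic gauge transformations form a group, with the usual gauge-for-gauge freedom, and the full gauge algebra closes on shell.
\end{enumerate}
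These hold for supersymmetric Yang--Mills theories with matter, for matter-coupled $N=1$ supergravity in a supersymmetric Minkowski vacuum \cite{fvp}, and for $N=8$ and eleven dimensional supergravity \cite{cjs}.\footnote{Theories with chiral forms, such as type IIB supergravity, do not obey (iii). Theories without supersymmetry are allowed.}

\subsection{Gauge fixing}

The light-cone gauge
\be\label{gauge}
f_{[\mu a]}=0~,\qquad n^\mu f_{\mu a}=0~,\qquad n^\mu A_{\mu\dots}=0~,\qquad n^\mu\psi_\mu=0
\ee
is SIM invariant. In the free theory the first condition fixes the Lorentz parameter algebraically. The other parameters enter through
\be
\delta f_{v\mu}=\tfrac12(\pa_v\xi_\mu+\pa_\mu\xi_v)~,\qquad
\delta A_{v\dots}=\pa_v\Lambda_{\dots}~,\qquad \delta\psi_v=\pa_v\zeta~,
\ee
where the gauge-for-gauge freedom has been used to set $\Lambda_{v\dots}=0$. These equations determine the parameters uniquely. A formal series with an invertible linear term can be inverted, so order by order in $\Phi$ and $g$ there is a unique decomposition
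\be\label{dec}
\Phi=h\cdot e^{\delta_\zeta}\,\Phi_{lc}~.
\ee
Here $h$ is a bosonic gauge transformation, $\delta_\zeta$ is a local supersymmetry transformation, and $\Phi_{lc}$ obeys (\ref{gauge}). Since $S[\Phi]=S[\Phi_{lc}]$, no field equations are lost by imposing (\ref{gauge}) in the action.

Through (\ref{dec}), any functional of $\Phi_{lc}$ is a functional of $\Phi$. It is invariant under the undeformed diffeomorphisms and other bosonic gauge transformations, which change only $h$. It is also invariant under arbitrary shifts of $\zeta$. Differentiating the exponential expresses such a shift as a series of multiple commutators of gauge transformations. By (iv), it is therefore a local supersymmetry transformation with a redefined parameter, up to bosonic gauge transformations and terms proportional to the field equations of $S$. This is the form in which our actions are locally supersymmetric.

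\subsection{Twist}

Give boost weight $+1$ to a lower $v$ index, $-1$ to a lower $u$ index, and $\pm\frac12$ to the projections $\chi_\pm$. As in light-cone treatments of QCD \cite{twist}, the {\it twist} is the dimension minus the boost weight. The conditions (\ref{gauge}) remove every component of negative twist, and leave
\be\label{table}
\begin{array}{c|l|l}
\text{twist}&\text{fields}&\text{other factors}\\ \hline
0& f_{ij}\,,~A_{i_1\dots i_p}\,,~\psi_{i+}\,,~\chi_+ & \pa_v\,,~1/\pa_v\,,~\e\\
1& f_{ui}\,,~A_{ui_2\dots i_p}\,,~\psi_{i-}\,,~\psi_{u+}\,,~\chi_- & \pa_i\,,~g\\
2& f_{uu}\,,~\psi_{u-} & \pa_u
\end{array}
\ee
The Lagrangian has twist two.

An expression of twist zero can contain only entries of the first row. In particular, it contains no $\pa_u$, $\pa_i$ or $g$. It is also a scalar under null rotations. Indeed, the matrix part of a null rotation maps a twist zero field to components of twist $-1$, which vanish, and the orbital part $u\pa_i-x^i\pa_v$ commutes with $\pa_v$. Hence a twist zero Lagrangian gives a SIM-invariant action whenever it is an $SO(D-2)$ scalar of boost weight zero.

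\subsection{Physical fields}

Let $t=f_{ii}$ and $\sigma=\g^i\psi_i$, and let $f^T_{ij}$ and $\psi^T_i$ be the traceless and $\g$-traceless parts. The physical fields are
\be
\phi=(f^T_{ij}\,,~A_{i_1\dots i_p}\,,~\psi^T_{i+}\,,~\chi_+)~,
\ee
all of twist zero. We denote the other components of $\Phi_{lc}$ by $\rho$.

To eliminate $\rho$, consider first the quadratic action at $g=0$. For each momentum, a null rotation with parameter proportional to $p_i/p_v$ sets $p_i=0$. It preserves (\ref{gauge}), leaves $\phi$ unchanged, and redefines $\rho$ by a triangular transformation with unit diagonal.\footnote{In four dimensions the rotated components are the SIM(2) fields of \cite{puv,v}.} We may thus evaluate the kinetic terms with $\pa_i=0$ and $2\pa_u\pa_v=\Box$:
\be\label{free}
\begin{aligned}
L_A&=\tfrac1{2\,p!}A_{i_1\dots i_p}\Box A_{i_1\dots i_p}+\tfrac p{2\,p!}(\pa_vA_{ui_2\dots i_p})^2~,\\
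L_f&=\tfrac12f^T_{ij}\Box f^T_{ij}+(\pa_vf_{ui})^2+f_{uu}\pa_v^2t+c\,t\Box t~,\\
L_\chi&=-\tfrac14\bar\chi_+\ns\frac{\Box}{\pa_v}\chi_+-\tfrac12\bar\chi_-\nts\pa_v\chi_-~,\\
L_\psi&=-\tfrac14\bar\psi^T_{i+}\ns\frac{\Box}{\pa_v}\psi^T_{i+}-\tfrac12\bar\psi^T_{i-}\nts\pa_v\psi^T_{i-}
-\bar\psi_u\g^{uv}\pa_v\sigma+c'\,\bar\sigma\ds\sigma~.
\end{aligned}
\ee
The values of the constants $c,c'$ will not matter. The $\rho$ part of (\ref{free}) can be inverted using only $1/\pa_v$: one solves the $f_{uu}$ and $\psi_u$ equations for $t$ and $\sigma$, then the $t$ and $\sigma$ equations for $f_{uu}$ and $\psi_u$, and the other terms are diagonal.

The full equations $\delta S/\delta\rho=0$ therefore have a unique iterative solution $\rho(\phi)$. Being unique, it respects twist and is SIM covariant. The reduced action $S_{red}[\phi]=S[\phi,\rho(\phi)]$ has twist two, and
\be\label{red}
S_{red}\big|_{g=0}=\tfrac12\langle\phi,\Box\phi\rangle+O(\phi^3)~,\qquad
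\langle\phi,\phi'\rangle\equiv\int d^Dx\left(\phi_B\,\phi_B'-\tfrac12\,\bar\phi_F\frac{\ns}{n\cdot\pa}\phi_F'\right),
\ee
where $\phi_B$ and $\phi_F$ are the canonically normalized bosonic and fermionic components.

Note that $f_{uu}$ and $\psi_{u-}$, having twist two, enter the full action linearly. They are Lagrange multipliers for twist zero constraints that fix $t$ and $\sigma_+$ in terms of $\phi$. Consequently, two twist zero additions to the action that agree at $\rho=\rho(\phi)$ differ only by a shift of these multipliers.

\section{SIM-superspace}

\subsection{The algebra of spinor derivatives}

A SIM-supersymmetry transformation, followed by the gauge transformation that restores (\ref{gauge}), is a symmetry of $S[\Phi_{lc}]$. Evaluated at $\rho=\rho(\phi)$, it is a symmetry of $S_{red}$, which we write as
\be
\delta\phi=\e^\al d_\al\phi~,\qquad d_\al\phi=L_\al\phi+O(\phi^2)~,\qquad \al=1,\dots,s~.
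\ee
Here $s$ is half the number of real supercharges. The $d_\al$ act as odd derivations that commute with $\pa_\mu$. They have twist zero, so the matrices $L_\al$ depend only on $\pa_v$.

For SIM parameters, $\bar\e_1\g^\mu\e_2$ is proportional to $n^\mu$. By (iii), in a suitably normalized basis,
\be\label{L}
\{L_\al,L_\beta\}=2\delta_{\al\beta}P~,\qquad P\equiv i\,n\cdot\pa~,
\ee
on solutions of $\Box\phi=0$. Every nonzero $p_v$ occurs among these solutions, so (\ref{L}) holds identically. We claim that the nonlinear transformations obey the same algebra off shell:
\be\label{alg}
\{d_\al,d_\beta\}=2\delta_{\al\beta}P~.
\ee

To prove this, let $\Delta$ be the difference of the two sides. It is a twist zero symmetry of $S_{red}$, independent of $g$, with no linear term. Suppose that it is nonzero, with lowest term $\Delta_k\phi$ of degree $k\ge2$. Invariance of (\ref{red}) at order $k+1$ gives $\langle\Delta_k\phi,\Box\phi\rangle=0$. Differentiating with respect to $k+1$ fields of momenta $p_1,\dots,p_{k+1}$, we obtain
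\be\label{rig}
\sum_{r=1}^{k+1}C_r\left(2p_{ru}p_{rv}+p_{ri}p_{ri}\right)=0\qquad\text{whenever}\qquad\sum_rp_r=0~.
\ee
Up to an invertible factor, $C_r$ is the coefficient function of $\Delta_k$ with leg $r$ as its output. Because the twist is zero, the $C_r$ depend only on the $v$-components of the momenta.

The terms in (\ref{rig}) linear in the $p_{ru}$ imply that $C_r\,p_{rv}=C$ is independent of $r$. Now take $p_{1i}=-p_{2i}\ne0$, with all other transverse momenta zero. Then
\be
C\left(\frac1{p_{1v}}+\frac1{p_{2v}}\right)=0~.
\ee
As there are at least three legs, $p_{1v}+p_{2v}$ is generically nonzero. Thus $C=0$ and $\Delta_k=0$, a contradiction. This proves (\ref{alg}).

Every function of $\phi$ is now the lowest component of a SIM-superfield. The spinor derivatives are the $d_\al$, and the measure is $\int d^Dx\,d_1\cdots d_s$.

\subsection{Linearly transforming superfields}

In supergravity $d_\al\phi$ is nonlinear, so there is no reason for $\langle\phi,\phi\rangle$ to be invariant. However, $P$ is invertible, and (\ref{alg}) is a Clifford algebra. We can therefore remove the nonlinearity by an average, adapting Bochner's method for compact groups \cite{b}.

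Let $\cal F$ be the vector space of twist zero composite fields without constant term, and $\cal V\subset F$ the subspace of those linear in $\phi$. The $d_\al$ are linear operators on $\cal F$. Let $\ell_\al$ be the operators on $\cal V$ obtained by keeping only the linear terms; they also obey (\ref{alg}). For each subset $I=\{\al_1<\dots<\al_r\}$ of $\{1,\dots,s\}$, including the empty one, put
\be
d_I=d_{\al_1}\cdots d_{\al_r}~,\qquad \ell_I=\ell_{\al_1}\cdots\ell_{\al_r}~,\qquad
\ell_I^{-1}=P^{-r}\ell_{\al_r}\cdots\ell_{\al_1}~.
\ee
We define a map $\Omega:{\cal V}\to{\cal F}$, and new fields $\hat\phi$, by
\be\label{avg}
\Omega=2^{-s}\sum_Id_I\,\ell_I^{-1}
=2^{-s}\sum_{r=0}^s\frac{P^{-r}}{r!}\,d_{[\al_1}\cdots d_{\al_r]}\,\ell_{\al_r}\cdots\ell_{\al_1}~,\qquad
\hat\phi=\Omega\phi~.
\ee
The linear part of each $d_I\ell_I^{-1}$ is the identity. Hence $\hat\phi=\phi+O(\phi^2)$ is an invertible field redefinition.

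Fix $\al$, and let $I'$ be $I$ with $\al$ added if it is absent and removed if it is present. The algebra gives $d_\al d_I=\kappa\,d_{I'}$, where $\kappa$ is $\pm1$ or $\pm P$. It also gives $\ell_\al\ell_I=\kappa\,\ell_{I'}$ with the same $\kappa$. Therefore
\be
d_\al\,(d_I\ell_I^{-1})\,\ell_\al^{-1}=d_{I'}\ell_{I'}^{-1}~.
\ee
Since $I\to I'$ permutes the subsets, summing over $I$ gives $d_\al\Omega=\Omega\ell_\al$. As $\Omega$ commutes with $P$, this says that
\be\label{lin}
d_\al\hat\phi=L_\al\hat\phi
\ee
exactly.

The second form of (\ref{avg}) is invariant under orthogonal changes of the basis of supercharges, and hence commutes with $SO(D-2)$. Each of its terms has twist zero and boost weight zero. It also preserves reality conditions, since $d_\al$ and $\ell_\al$ behave in the same way under conjugation. Thus $\hat\phi$ transforms as a free field under translations, SIM$(D-2)$, and the SIM-supersymmetries.

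\subsection{Mass terms}

By a mass term of the free theory we mean a gauge invariant quadratic Lagrangian of dimension zero, built from $\pa_\mu$ and $1/n\cdot\pa$, with coefficients of the dimension of a squared mass. If it is SIM invariant, it has twist zero. Up to the free constraints $t=\sigma_+=0$, it is then $-\frac12\langle\phi,M^2\phi\rangle$, where the matrix $M^2$ is symmetric with respect to $\langle~,~\rangle$ and depends only on $\pa_v$. Boost invariance makes $M^2$ constant, and rotation invariance makes it commute with $SO(D-2)$.

The invariance of $\langle\phi,\Box\phi\rangle$ under $L_\al$ implies that of $\langle~,~\rangle$ itself, since $p^2$ factors out in momentum space. The free mass term is therefore supersymmetric precisely when
\be
[M^2,L_\al]=0~.
\ee
We may always take $M^2=m^2$ times the identity, or choose a separate mass for each supermultiplet.

For any such $M^2$, the mass term of the interacting theory is
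\be\label{main}
S_{SIM}=-\tfrac12\langle\hat\phi,M^2\hat\phi\rangle
=-\tfrac12\int d^Dx\left(\hat\phi_BM^2\hat\phi_B-\tfrac12\,\bar{\hat\phi}_F\frac{\ns}{n\cdot\pa}M^2\hat\phi_F\right).
\ee
Because $\hat\phi$ transforms as a free field, $S_{red}+S_{SIM}$ is invariant under translations, SIM$(D-2)$, and all $s$ supersymmetries.\footnote{Every step commutes with rigid internal symmetries that act linearly on $\Phi$, including R-symmetries, so these survive if they commute with $M^2$. Nonlinearly realized symmetries such as $E_{7(7)}$ are broken by the scalar masses.}

The same is true of $S+S_{SIM}$, before $\rho$ is eliminated. Since $S_{SIM}$ does not contain $\rho$, the $\rho$ equations are undeformed. The supersymmetry variation of $S_{SIM}$ vanishes at $\rho=\rho(\phi)$, and is thus proportional to $\delta S/\delta\rho$. It is cancelled exactly by adding a term of order $M^2$ to $\delta\rho$. Finally, (\ref{dec}) turns $S+S_{SIM}$ into a gauge invariant functional of the original fields $\Phi$. This proves the result stated in the introduction, apart from the counting of states, which is given in section 6.

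\section{Explicit forms of the SIM action}

\subsection{Gauge multiplets}

For Yang--Mills multiplets the supersymmetry is already linear in the gauge (\ref{gauge}), and $\hat\phi=\phi$. In four or ten dimensions, with $\delta A_\mu=-\frac12\bar\e\g_\mu\lambda$ and $\delta\lambda=\frac14\g^{\mu\nu}F_{\mu\nu}\e$, the term (\ref{main}) is
\be\label{ym}
S_{SIM}=-\frac{m^2}2\int\left(a_\mu a^\mu-\tfrac12\bar\lambda\frac{\ns}{n\cdot\na}\lambda\right),\qquad
a_\mu\equiv\frac1{n\cdot\na}\,n^\nu F_{\nu\mu}~.
\ee
One can check this directly. The condition $\ns\e=0$ gives $\delta(n\cdot A)=0$, and then
\be
\delta a_\mu=-\tfrac12\bar\e\g_\mu\lambda~,\qquad \ns\,\delta\lambda=(n\cdot\na a_\mu)\g^\mu\e~.
\ee
The two terms in parentheses in (\ref{ym}) vary into $\mp a_\mu\bar\e\g^\mu\lambda$, and cancel.

For $D=4$, (\ref{ym}) is the term of \cite{lr}. Reducing the $D=10$ term to four dimensions, the six extra components of $a_\mu$ become the scalar fields. We obtain $N=4$ Yang--Mills theory with a common mass for all fields, eight supercharges, and unbroken $SU(4)$.

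\subsection{Eleven dimensional supergravity}

Here $s=16$, and $\phi$ has $44+84$ bosonic and $128$ fermionic components. The whole mass term can be written using the graviton superfield alone:
\be\label{11}
S_{SIM}~\propto~m^2\int d^{11}x\;d_1\cdots d_{16}\left(\hat f^T_{ij}\,\frac1{(n\cdot\pa)^8}\,\hat f^T_{ij}\right).
\ee
To see this, note that by (\ref{lin}), $d_\al$ acts on $\langle\hat\phi,B\hat\phi\rangle$ by replacing the matrix $B$ with its graded commutator with $L_\al$, up to a sign. In (\ref{11}), $B=P^{-8}\Pi$, where $\Pi$ projects onto the graviton.

The ordered products of the $L_\al$ span the $256\times256$ matrices. The graded commutator with $L_\al$ annihilates a product that does not contain $L_\al$, and otherwise replaces that factor by $\pm2P$. Hence only the component of $\Pi$ along $L_1\cdots L_{16}=\pm P^8(-1)^F$ contributes. Taking a trace, we find that this component is $\frac{44}{256}(-1)^F$. The integral in (\ref{11}) thus equals $\pm44\cdot2^8\langle\hat\phi,\hat\phi\rangle$, a nonzero multiple of (\ref{main}).

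No more supersymmetry can be kept with the standard algebra. The other sixteen supercharges form an irreducible multiplet of $SO(9)$, and a massive representation of all 32 requires at least $2^{16}$ states.

\subsection{$N=1$ supergravity}

In four dimensions, a choice of frame can replace the average (\ref{avg}). We use the conventions of \cite{fvp}:
\be
S=\tfrac12\int d^4x\,e\left(R(\omega)-\bar\psi_\mu\g^{\mu\nu\rho}\na_\nu\psi_\rho\right),\qquad
\delta e_\mu{}^a=\tfrac12\bar\e\g^a\psi_\mu~,\qquad\delta\psi_\mu=\na_\mu\e~,
\ee
where $\na_\mu\e=\pa_\mu\e+\frac14\omega_{\mu ab}\g^{ab}\e$, and $\omega$ is determined by
\be\label{tor}
\na_\mu e_\nu{}^a-\na_\nu e_\mu{}^a=\tfrac12\bar\psi_\mu\g^a\psi_\nu~.
\ee
With $\psi_{\mu\nu}=\na_\mu\psi_\nu-\na_\nu\psi_\mu$, the gravitino equation is $\g^{\mu\nu\rho}\psi_{\nu\rho}=0$. Varying (\ref{tor}) gives
\be\label{dom}
\delta\omega_{\mu ab}=e_\mu{}^c\left(-\tfrac12\bar\e\g_c\psi_{ab}+\tfrac34\bar\e\g_{[a}\psi_{bc]}\right).
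\ee

In the gauge (\ref{gauge}) we have $e_v{}^a=n^a$, $n_ae_\mu{}^a=n_\mu$ and $\psi_v=0$. Setting $\mu=v$ in (\ref{tor}) and contracting with $n_a$ gives $\omega_{vab}n^b=0$. We can therefore set
\be\label{par}
\omega_{vab}=0
\ee
by a local Lorentz transformation that fixes $n^a$. The frame is then parallel along the null geodesics generated by $\pa_v$, and $E_{\mu a}\equiv e_{\mu a}-\eta_{\mu a}$ is no longer symmetric. In this frame, the $\mu=v$ part of (\ref{tor}) is linear:
\be\label{oE}
\omega_{\mu ab}n^b=\pa_vE_{\mu a}~.
\ee

Now let $\e$ be constant in this frame, with $\ns\e=0$. The conditions on $e_v{}^a$, $n_ae_\mu{}^a$ and $\psi_v$ are preserved. By (\ref{dom}), $\delta\omega_{vab}=\frac34n^c\,\bar\e\g_{[a}\psi_{bc]}$, which vanishes when contracted with $n^b$. Since $\g^{abc}\propto\varepsilon^{abcd}\g_5\g_d$, its component $\delta\omega_{v12}$ is proportional to $\bar\e\g_5\,n_\mu\g^{\mu\nu\rho}\psi_{\nu\rho}$. This is a projection of the $\psi_u$ equation, and vanishes at $\rho=\rho(\phi)$.

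Thus (\ref{par}) is restored by a local null rotation, which changes neither $E_{ij}$ nor $\ns\psi_i$. Using (\ref{oE}) and $\ns\g^{ab}\e=4n^{[a}\g^{b]}\e$, we find the exact transformations
\be\label{sglin}
\delta E_{ij}=\tfrac12\bar\e\g_j\psi_i~,\qquad \ns\,\delta\psi_i=-\pa_vE_{ij}\,\g^j\e~,
\ee
where the $\g$-matrices are constant. The mass term is
\be\label{sg}
S_{SIM}=-\frac{m^2}2\int d^4x\left(E_{ij}E_{ij}-\tfrac12\bar\psi_i\frac{\ns}{n\cdot\pa}\psi_i\right).
\ee
Under (\ref{sglin}) the two terms in parentheses vary into $\pm E_{ij}\bar\e\g_j\psi_i$, and cancel. The action has twist zero and is SIM(2) invariant. No four-fermion terms need to be added.

Equations (\ref{par}) and (\ref{oE}) imply ${\cal R}_{ij}\equiv n^\mu n^bR_{\mu ijb}=\pa_v^2E_{ij}$ and $\Psi_i\equiv n^\mu\psi_{\mu i}=\pa_v\psi_i$. Hence (\ref{sg}) has a form analogous to (\ref{ym}):
\be
S_{SIM}=-\frac{m^2}2\int d^4x\left({\cal R}_{ij}\frac1{(n\cdot\pa)^4}{\cal R}_{ij}
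+\tfrac12\bar\Psi_i\frac{\ns}{(n\cdot\pa)^3}\Psi_i\right).
\ee
These are the full nonlinear curvatures, in the coordinates and frame defined by (\ref{gauge}) and (\ref{par}).

To go to superspace, let $z=x^1+ix^2$ and write
\be
e^1+ie^2=(1+Y)\,dz+Z\,d\bar z+(\dots)\,du~.
\ee
The combination $\bar\e(\g^1+i\g^2)$ contains only one of the two complex conjugate components of $\e$. By (\ref{sglin}), $Y$ and $Z$ are then SIM-chiral superfields. Since $E_{ij}E_{ij}=2(Y\bar Y+Z\bar Z)$, in the notation of \cite{lr} we have
\be\label{chiral}
S_{SIM}~\propto~m^2\int d^4x\;d_+\bar d_{\dot+}\left(Z\frac1{n\cdot\pa}\bar Z+Y\frac1{n\cdot\pa}\bar Y\right).
\ee
The supergravity mass term is thus the chiral mass term of \cite{cf,lr}, applied to the transverse vielbein.

The superfield $Z$ contains the graviton and the gravitino, whereas $Y$ is composite. When the fermions vanish, the $f_{uu}$ equation is $R_{vv}=0$, and ${\cal R}_{ij}$, with both indices referred to the frame, is symmetric and traceless. This gives
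\be
(1+\bar Y)\,\pa_v^2Y=\bar Z\,\pa_v^2Z~.
\ee
The second term in (\ref{chiral}) therefore begins at quartic order. It is invariant by itself and may be given any coefficient, so the nonlinear completion of a graviton mass is not unique.

\section{Local forms}

The $N=1$ action can be made local in the gauge-fixed frame. We impose the gauge conditions with multipliers, and follow \cite{lr} in introducing an auxiliary field, here a vector-spinor $\Xi_\mu$:
\be
\begin{aligned}
S_{local}=S&+\int d^4x\left(b_a(e_v{}^a-n^a)+b^{ab}\omega_{vab}+\bar b\,\psi_v\right)\\
&-\frac{m^2}2\int d^4x\left(E_{\mu a}E^{\mu a}-\tfrac12\bar\Xi^\mu\ns\,(n\cdot\pa)\,\Xi_\mu+\bar\Xi^\mu\ns\psi_\mu\right).
\end{aligned}
\ee
Indices in the second line are contracted with $\eta$. Eliminating the multipliers and $\Xi_\mu$ returns (\ref{sg}).

Without supersymmetry there is a simple form that is both local and manifestly covariant. We introduce four scalars $X^a$, as is usual in massive gravity \cite{ags}, and call the metric $G_{\mu\nu}$:
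\be\label{grav}
\begin{gathered}
S_{local}=\tfrac12\int d^4x\sqrt{-G}\left(R+b_a\,n_bH^{ab}-\frac{m^2}4H^{ab}H_{ab}\right),\\
H^{ab}\equiv G^{\mu\nu}\pa_\mu X^a\pa_\nu X^b-\eta^{ab}~.
\end{gathered}
\ee
Now SIM(2) is an internal symmetry that acts on $X^a$ and $b_a$. In the coordinates $x=X$, the multiplier imposes $G_{\mu\nu}n^\nu=n_\mu$, which is (\ref{gauge}). The last term then has twist zero and begins with $-\frac12m^2f_{ij}f_{ij}$.

In the same gauge, the mass term of \cite{as} is $-\frac12m^2(f_{ij}f_{ij}-t^2)$. The difference is absorbed by a shift of $f_{uu}$. Thus (\ref{grav}) and the bosonic part of (\ref{sg}) both provide nonlinear completions of that theory.

\section{Degrees of freedom}

A nonlinear graviton mass term usually activates a mode that is absent from the free theory, the Boulware--Deser ghost \cite{bd}. Twist counting shows that this does not happen here. Since $S_{red}$ has twist two, it is at most linear in $\pa_u$, and since $S_{SIM}$ has twist zero, it contains no $\pa_u$ at all. After removing the invertible kernel of $\langle~,~\rangle$, the field equations take the form
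\be
\left(2\pa_v+{\cal K}(\phi)\right)\pa_u\phi={\cal J}(\phi)~.
\ee
Neither $\cal K$ nor $\cal J$ contains $\pa_u$. The linear operator $\cal K$ vanishes at $\phi=0$ and does not depend on $M^2$. We can therefore solve for $\pa_u\phi$ by iteration, and the values of $\phi$ at $u=0$ are complete and unconstrained initial data. To all orders, the phase space and its symplectic form are those of the undeformed theory; only the light-cone Hamiltonian changes. In four dimensions the massive graviton and the massive gravitino have two states each.\footnote{Massive gravitons with two states are also known in theories with a preferred rest frame \cite{lv}. The present theories have no such frame.}

The massless limit is also smooth. All vertices are polynomial in $M^2$, and in a theory without ordinary masses the propagator is $(p^2+M^2)^{-1}$ times a factor independent of $M^2$. At generic momenta, every tree amplitude therefore tends to that of the massless theory as $M^2\to0$. There is no van Dam--Veltman--Zakharov discontinuity \cite{vdvz} at any order in the fields.

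All of these statements rest on the invertibility of $n\cdot\pa$, which we have assumed on products of fields as well as on the fields themselves. They say nothing about modes with $n\cdot p=0$. Nor do they cover strong fields, in which the null geodesics that define (\ref{gauge}) develop caustics. Loop integrals pass through $n\cdot p=0$ and require a prescription; one has been proposed for SIM(2) gauge theories in \cite{ren}. Whether some prescription preserves both unitarity and the symmetries found here remains open.

\end{document}
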